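\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\Hm{\mathcal H}
\def\As{\mathcal A_{\mathcal H}}
\def\D{\mathcal D}
\def\Lc{\mathcal L}
\def\e{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A sharp quantitative Hersch inequality for convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, among convex sets of $\R^n$ with given perimeter, $n\ge5$, the ball is the only maximizer of the first non trivial Laplace--Beltrami eigenvalue of the boundary, and that the eigenvalue deficit controls the Hausdorff asymmetry with the optimal exponent $\frac{n+3}2$. This answers a question of Bucur, Ferone, Nitsch and Trombetti in every dimension except $n=4$. The main difficulty is the case $n=5$, where the test functions are built from a Lipschitz regularization of the normal field of the set.
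\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded, open, convex set. We study the eigenvalue problem for the Laplace--Beltrami operator of its boundary,
\[
-\Delta u=\lambda u\qquad\text{on }\pa\Omega .
\]
The lowest eigenvalue is zero. If $\nabla$ denotes the tangential gradient, the next one is
\begin{equation}\label{var}
\lambda_1(\pa\Omega)=\min\left\{\frac{\int_{\pa\Omega}|\nabla v|^2\,d\Hm^{n-1}}{\int_{\pa\Omega}v^2\,d\Hm^{n-1}}\;:\;v\in H^1(\pa\Omega)\setminus\{0\},\ \int_{\pa\Omega}v\,d\Hm^{n-1}=0\right\}.
\end{equation}
For a ball of radius $R$ one has $\lambda_1(\pa B_R)=(n-1)/R^2$, and the eigenfunctions are the coordinates.

Let $P(\Omega)$ be the perimeter of $\Omega$. Two classical theorems identify the ball as a maximizer when $P(\Omega)$ is prescribed. Weinstock \cite{We} proved this for the first non trivial Steklov eigenvalue of simply connected planar sets. Hersch \cite{He} proved it for $\lambda_1$ on surfaces of genus zero, so that, for $n=3$,
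\begin{equation}\label{hersch}
\lambda_1(\pa\Omega)\,P(\Omega)^{\frac2{n-1}}\le\lambda_1(\pa B_R)\,P(B_R)^{\frac2{n-1}}.
\end{equation}
Both proofs use conformal maps. Bucur, Ferone, Nitsch and Trombetti \cite{bfnt} extended Weinstock's inequality to convex sets of any dimension. Their result was made quantitative in \cite{glpt}, and it is now known for outward-minimizing sets \cite{gwz}. In \cite[Section 3]{bfnt} they left open the corresponding question for Hersch's theorem: does \eqref{hersch} hold for convex sets when $n\ge4$?

Convexity cannot be dropped here. For $n\ge4$, the left-hand side of \eqref{hersch} is unbounded among hypersurfaces diffeomorphic to the sphere \cite{cde}. Nor can convexity be replaced by positive sectional curvature, as the Berger spheres show \cite{U}. The inequality is known for metrics conformal to the round one \cite{ei}. For general convex sets we know of two estimates. Colbois, Dryden and El Soufi \cite{cde} obtained \eqref{hersch} with the right-hand side multiplied by
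\begin{equation}\label{cdeconst}
\frac{n+1}2\,\frac{\Hm^{n-1}(\Sp^{n-1})}{\Hm^{n-2}(\Sp^{n-2})}>1,
\end{equation}
and it follows from \cite{bfnt} that the ball maximizes $\lambda_1(\pa\Omega)$ when the \emph{volume} of $\Omega$ is prescribed. The latter statement is weaker than \eqref{hersch}, by the isoperimetric inequality.

We prove \eqref{hersch} for every $n\ge5$, with a remainder of optimal order. As in \cite{glpt}, the distance from a ball is measured by
\[
\As(\Omega)=\min_{x\in\R^n}\left\{\frac{d_\Hm(\Omega,B_R(x))}{R}\;:\;P(B_R(x))=P(\Omega)\right\},
\]
where $d_\Hm$ is the Hausdorff distance.

\begin{thm}\label{main}
Let $n\ge5$. There is $C(n)>0$ such that, if $\Omega\subset\R^n$ is bounded, open and convex and $P(B_R)=P(\Omega)$, then
\begin{equation}\label{maineq}
\frac{\lambda_1(\pa B_R)-\lambda_1(\pa\Omega)}{\lambda_1(\pa B_R)}\ge C(n)\,\min\{\As(\Omega),1\}^{\frac{n+3}2}.
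\end{equation}
In particular \eqref{hersch} holds, with equality only for balls. The exponent $\frac{n+3}2$ cannot be lowered.
\end{thm}

We do not settle the case $n=4$. There we only obtain \eqref{hersch} up to the factor $24/17$, in place of the value $5\pi/4$ of \eqref{cdeconst}; see Remark \ref{four}. For the stability of Hersch's inequality on surfaces, in terms of the conformal factor, we refer to \cite{knps}.

The estimates in \cite{bfnt,cde,glpt} use the coordinates as test functions. We start instead from the radial projection $x/|x|$. For $n\ge6$, its energy satisfies a sharp isoperimetric inequality, which we obtain in Section \ref{sec3} from a divergence identity. For $n=5$ no identity of that form can work, because of the flat faces of polytopes (Remark \ref{flat}). On a flat face the energy can be lowered by a tangential correction. This correction depends on the normal, so it jumps across the edges and its energy is not controlled. The key step, carried out in Section \ref{sec4}, is to regularize it by means of the metric projection onto a smaller homothetic copy of $\Omega$. The cost then becomes linear in the curvature, and can be paid with the curvature terms of the divergence identity.

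\section{Notation and preliminary results}

\subsection{Notation and some definitions}
We write $m=n-1$ and $\Sigma=\pa\Omega$, and $B$ is the unit ball centered at the origin. Integrals with no specified domain are taken over $\Sigma$ with respect to $\Hm^m$. The operators $\nabla$, $\dv$, $\Delta$ are the tangential ones. The letter $C$ stands for positive constants depending only on $n$.

If $0\in\Omega$, then $\Sigma=\{\rho(\xi)\xi:\xi\in\Sp^m\}$ for a Lipschitz function $\rho$. This identifies $\Sigma$ with $\Sp^m$ endowed with the metric $\rho^2g_0+d\rho\otimes d\rho$, where $g_0$ is the round metric. We set $r=|x|$ and $\theta=x/r$.

\begin{defn}
A bounded, open, convex set $\Omega$ is \emph{normalized} if $\Sigma$ is smooth, $P(\Omega)=P(B)$, $0\in\Omega$ and $\int\theta=0$.
\end{defn}

Every smooth convex set can be normalized by a dilation and a translation, with a centering argument in the spirit of \cite{Wb}. Indeed, at a minimum point $x_0$ of the $C^1$ function $x'\mapsto\int|x-x'|$ we have $\int(x-x_0)/|x-x_0|=0$. This forces $x_0\in\Omega$, since otherwise $\Omega$ would lie on one side of a hyperplane through $x_0$.

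Smooth convex sets are dense among convex sets for the Hausdorff distance, and $P$ and $\As$ are continuous (see \cite{sch}). For the eigenvalue we need the following fact.

\begin{lem}\label{lsc}
If $\Omega_i,\Omega$ are bounded, open, convex and $d_\Hm(\Omega_i,\Omega)\to0$, then $\lambda_1(\pa\Omega)\le\liminf_i\lambda_1(\pa\Omega_i)$.
\end{lem}
\begin{proof}
Assume $0\in\Omega$. The gauge functions of $\Omega_i$ are convex and converge locally uniformly, so their gradients are bounded and converge a.e. Hence the induced metrics on $\Sp^m$ are uniformly comparable with $g_0$ and converge a.e. If the lower limit is finite, then along a subsequence realizing it the first eigenfunctions of unit norm converge weakly in $H^1(\Sp^m)$ and strongly in $L^2(\Sp^m)$. The limit is admissible in \eqref{var} and has unit norm, and the energy is lower semicontinuous.
\end{proof}

\subsection{An integral identity}
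Let $\Omega$ be normalized. Let $\nu$ be the outer normal, $A=\nabla\nu\ge0$ the shape operator and $H=\operatorname{tr}A$. We define
\[
h=x\cdot\nu>0,\qquad X=x-h\nu,\qquad c=\frac hr,\qquad s=\frac{|X|}r,\qquad a=1-c .
\]
Thus $c$ and $s$ are the cosine and the sine of the angle between $x$ and $\nu$, and
\[
s^2=a(2-a),\qquad a\le s^2\le2a .
\]
Let $\kappa=AX\cdot X/|X|^2$, with $\kappa=0$ where $X=0$. By convexity, $0\le\kappa\le H$. From $\nabla r=X/r$, $\nabla h=AX$ and the fact that the covariant derivative of $X$ is $I-hA$, we get
\begin{equation}\label{basic}
\dv X=m-hH,\qquad X\cdot\nabla r=rs^2,\qquad X\cdot\nabla a=s^2(c-r\kappa).
\end{equation}
For a $C^1$ function $p=p(r,a)$ we put
\[
\Lc p=mp+s^2\,(r\,\pa_rp+c\,\pa_ap).
\]
By \eqref{basic}, the divergence theorem for the tangent field $pX$ reads
\begin{equation}\label{ident}
\int\Lc p=\int r\,\big(p\,cH+\pa_ap\;s^2\kappa\big).
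\end{equation}
In particular, $\int\Lc p\ge0$ whenever $p\ge0$ and $\pa_ap\ge0$.

\section{An isoperimetric inequality}\label{sec3}

For a normalized set we consider the deficit
\[
\D(\Omega)=mP(\Omega)-\int|\nabla\theta|^2 .
\]
Testing \eqref{var} with the components of $\theta$ gives
\begin{equation}\label{radial}
(m-\lambda_1(\Sigma))\,P(B)\ge\D(\Omega).
\end{equation}
We have $|\nabla\theta|^2=(m-s^2)r^{-2}$, and the Jacobian of $\theta:\Sigma\to\Sp^m$ is $cr^{-m}$. Therefore $\int cr^{-m}=P(B)=P(\Omega)$ and
\begin{equation}\label{G}
\D(\Omega)=\int G,\qquad G=2cr^{-m}+m-2-(m-s^2)r^{-2}.
\end{equation}
With $y=r^{-2}-1$ and $F(r)=2r^{-m}-mr^{-2}+m-2\ge0$, we can also write
\begin{equation}\label{G2}
G=cF(r)-(m-2)\,ay-a^2r^{-2}.
\end{equation}

\begin{prop}\label{iso}
Let $m\ge3$, and let $\beta\in(0,1)$ satisfy $m(1-\beta)\ge2\beta$ and $m(1-\beta)^2\ge\beta$. Then, for every normalized set,
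\[
\D(\Omega)\ge\Big[\frac{m-2}m\,(\beta^2+2\beta)-1\Big]\int\frac{a^2}{r^2}.
\]
In particular, if $n\ge6$, the choice $\beta=\frac{16}{25}$ gives $\D(\Omega)\ge\frac1{100}\int a^2r^{-2}$.
\end{prop}
\begin{proof}
Set $w=1-\beta a$, $\zeta=w^{-1/m}/r$, and
\[
p=\frac{2\zeta^m-m\zeta^2+m-2}m\quad\text{if }\zeta\ge1,\qquad p=0\quad\text{if }\zeta\le1 .
\]
Then $p$ is $C^1$, $p\ge0$ and $\pa_ap\ge0$, so that $\D(\Omega)\ge\int(G-\Lc p)$. We claim that
\begin{equation}\label{claim}
r^2(G-\Lc p)\ge d:=(m-2+2cw)\,w^{-2/m}-(m-s^2).
\end{equation}
For fixed $a$, the function $r^2G$ is nondecreasing in $r\ge1$ and equals $d$ at $r=w^{-1/m}$. This proves \eqref{claim} for $\zeta\le1$. For $\zeta\ge1$,
\[
\Lc p=mp-2(\zeta^m-\zeta^2)\,s^2\Big(1-\frac{c\beta}{mw}\Big).
\]
Moreover
\[
s^2\Big(1-\frac{c\beta}{mw}\Big)-(1-cw)=\frac{ca}{mw}\,\big[m(1-\beta)w-\beta(2-a)\big]\ge0,
\]
because the last bracket is affine in $a$ and nonnegative at $a=0$ and $a=1$. It follows that $\Lc p\le(m-2)(1-\zeta^2)+2cw(\zeta^m-\zeta^2)$. Since $w\zeta^m=r^{-m}$, this is \eqref{claim}.

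Finally, with $\gamma=1-2/m$, we have
\[
d=f(w)+2a(1-w^\gamma)-a^2,\qquad f(w)=(m-2)w^{\gamma-1}+2w^\gamma-m .
\]
From $f(1)=0$ and $f'(w)=-2\gamma w^{\gamma-2}(1-w)$ we get $f(w)\ge\gamma(1-w)^2$. By concavity, $1-w^\gamma\ge\gamma(1-w)$. Hence $d\ge[\gamma(\beta^2+2\beta)-1]a^2$.
\end{proof}

\begin{rem}\label{four}
For $n=4$ we may take $\beta=\frac12$. As $a^2r^{-2}\le\frac12|\nabla\theta|^2$, we find $\D(\Omega)\ge-\frac7{24}\int|\nabla\theta|^2$, and so $\lambda_1(\Sigma)\le\frac{24}{17}\lambda_1(\pa B)$.
\end{rem}

\begin{rem}\label{flat}
For $n=5$ there is no $p\ge0$ with $\Lc p\le G$. Indeed, on a hyperplane $\{x\cdot\nu=h\}$ we have $\Lc p=\dv(pX)$, which has nonnegative integral over every disc centered at $h\nu$. On the other hand, if $h=1-\frac56\e$ and the disc has radius $\sqrt{2\e}$, a Taylor expansion shows that the mean value of $G$ is $-\frac1{18}\e^2+O(\e^3)$.
\end{rem}

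\subsection{Stability for convex sets}
The next lemma converts the remainder of Proposition \ref{iso} into a Hausdorff distance. The use of convexity to pass from integral to uniform estimates goes back to \cite{f}.

\begin{lem}\label{stab}
Let $m\ge4$. For every normalized set,
\[
\D(\Omega)+(m^2+1)\int\frac{a^2}{r^2}\ge C\min\{\As(\Omega),1\}^{\frac{m+4}2}.
\]
\end{lem}
\begin{proof}
We first check that $(m-2)ay\le\frac12cF+m^2a^2r^{-2}$. This is clear if $y\le0$ or $a\ge\frac12$. In the remaining case $c\ge\frac12$ and $F=2(1+y)^{m/2}-2-my\ge2y^2$, so it follows from Young's inequality. Next, $r^mF(r)=(m-2)r^m-mr^{m-2}+2$ vanishes on $[0,\infty)$ only at $r=1$, and exactly to second order. Hence $r^mF(r)\ge C(r-1)^2$, and \eqref{G2} yields
\[
\D(\Omega)+(m^2+1)\int\frac{a^2}{r^2}\ge\frac12\int cF\ge C\int_{\Sp^m}(\rho-1)^2\,d\Hm^m .
\]
Let $\delta=\min\{\|\rho-1\|_\infty,1\}\ge\min\{\As(\Omega),1\}$. It is enough to find a spherical cap of radius $C\sqrt\delta$ on which $|\rho-1|\ge\delta/8$.

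If $\min\rho\le1-\delta/4$, then $\Omega\subset\{x\cdot e\le1-\delta/4\}$ for some unit vector $e$, and $\rho\le1-\delta/8$ on $\{\xi\cdot e\ge1-\delta/8\}$. Otherwise $\overline\Omega$ contains $\overline B_{1-\delta/4}$ and a point $(1+\delta)e$ with $|e|=1$. It then contains the midpoints
\[
\tfrac12\big[(1+\delta)e+(1-\delta/4)\xi\big],\qquad \xi\in\Sp^m,\quad \xi\cdot e\ge1-\delta/4 .
\]
These have norm at least $1+\delta/4$, and their directions fill a cap of radius at least $C\sqrt\delta$.
\end{proof}

\subsection{Optimality of the exponent}

\begin{prop}\label{sharp}
Let $m\ge4$, $E_\e=B\cap(-1+\e,1-\e)^n$ and $P(B_{R_\e})=P(E_\e)$. For small $\e>0$,
\[
\As(E_\e)\ge\frac\e2,\qquad \lambda_1(\pa E_\e)\ge\lambda_1(\pa B_{R_\e})-C\e^{\frac{m+4}2}.
\]
\end{prop}
\begin{proof}
The set $E_\e$ has width $2$ in some directions and $2-2\e$ in others, and $R_\e\le1$. This gives the first inequality.

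The boundary of $E_\e$ differs from $\Sp^m$ by $2n$ flat discs of total area $O(\e^{m/2})$, on which $1-r$, $a$ and $|d\rho|^2$ are $O(\e)$. By \eqref{G2}, $G=O(\e^2)$ on the discs and $G=0$ elsewhere. From the definition of $G$ and the inequality between arithmetic and geometric means,
\[
\Lambda:=\frac1{P(E_\e)}\int_{\pa E_\e}|\nabla\theta|^2=2R_\e^{-m}+m-2+O(\e^{\frac{m+4}2})\ge\frac m{R_\e^2}-C\e^{\frac{m+4}2}.
\]
In particular $\Lambda\to m$. Let $Q$ and $M$ be the Dirichlet form and the $L^2$ form of $\pa E_\e$, seen as forms on $H^1(\Sp^m)$, and let $q=Q-\Lambda M$. Their coefficients differ from the round ones by $O(\e)$, and only on a set of measure $O(\e^{m/2})$.

Write a first eigenfunction as $u=u_0+\ell+v$, where $u_0$ is constant, $\ell$ is linear, and $v$ is orthogonal in $L^2(\Sp^m)$ to the affine functions. By the symmetries of the cube, $Q$ and $M$ are proportional on linear functions, so $q(\ell)=0$. The round forms vanish on the pair $(\ell,v)$, and the next eigenvalue of the sphere is $2m+2$. Therefore, with norms in $L^2(\Sp^m)$,
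\[
|q(\ell,v)|\le C\e^{1+\frac m4}\|\ell\|\,\|\nabla v\|,\qquad q(v)\ge\tfrac13\|\nabla v\|^2 .
\]
Thus $q(\ell+v)\ge-C\e^{\frac{m+4}2}M(\ell+v)$. Since $u$ has zero mean on $\pa E_\e$, we have $M(u)\le M(\ell+v)$. We conclude that $\lambda_1(\pa E_\e)\ge Q(\ell+v)/M(\ell+v)\ge\Lambda-C\e^{\frac{m+4}2}$.
\end{proof}

\section{The five dimensional case}\label{sec4}

In this section $m=4$ and $\Omega\subset\R^5$ is normalized. We prove the following result.

\begin{thm}\label{five}
We have $\displaystyle(4-\lambda_1(\Sigma))\,P(B)\ge\frac1{1600}\int\frac{a^2}{r^2}$.
\end{thm}

We use the notation
\[
z=y_+=(r^{-2}-1)_+,\qquad L=r^2z=(1-r^2)_+ .
\]
Note that $r\pa_r=-2(1+y)\pa_y$, and that \eqref{G2} becomes
\begin{equation}\label{G4}
G=2cy^2-(2a+a^2)\,y-a^2 .
\end{equation}

\subsection{A lower bound for the deficit}
This time we keep the curvature terms in \eqref{ident}. We collect them in
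\[
\mathcal K=\int r\Big[\Big(\frac12z^2+\frac25az\Big)cH+\Big(\frac13z^2+\frac25z\Big)s^2\kappa\Big].
\]

\begin{lem}\label{lower}
We have $\displaystyle\D(\Omega)\ge\mathcal K+\int\Big(\frac1{32}a^2-\frac{19}{80}zs^2+\frac16zs^4\Big)$.
\end{lem}
\begin{proof}
Let
\[
p_0=\frac{99}{640}\frac{a^2}{2-a},\qquad p_1=\frac{33}{40}\frac a{2-a},\qquad p_2^-=\frac{11}{10}\frac1{2-a},\qquad p_2^+=\frac23\frac{3-a}{(2-a)^2},
\]
and define the $C^1$ function
\[
p=\begin{cases}p_2^-\,\big(y+\frac38a\big)_+^2&\text{if }y\le0,\\[1mm] p_2^+y^2+p_1y+p_0&\text{if }y\ge0.\end{cases}
\]
We have $p_2^+\ge\frac12$, $(p_2^+)'=\frac23(4-a)(2-a)^{-3}\ge\frac13$ and $p_1'\ge\frac25$. Hence, everywhere,
\[
p\ge\tfrac12z^2+\tfrac25az,\qquad \pa_ap\ge\tfrac13z^2+\tfrac25z .
\]
By \eqref{ident}, $\D(\Omega)\ge\mathcal K+\int R$, where $R=G-\Lc p$. We estimate $R$ pointwise, for fixed $a$.

Put $y_1=-\frac38a$. For $y\ge y_1$ we have $p=p_2^\pm y^2+p_1y+p_0$, according to the sign of $y$. So $R=R_2^\pm y^2+R_1^\pm y+R_0$, where
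\begin{align*}
R_2^\pm&=2c-4c^2p_2^\pm-s^2c\,(p_2^\pm)',\\
R_1^\pm&=-2a-a^2-(4-2s^2)p_1-s^2c\,p_1'+4s^2p_2^\pm,\\
R_0&=-a^2-4p_0-s^2c\,p_0'+2s^2p_1 .
\end{align*}
Substituting $c=1-a$ and $s^2=a(2-a)$, we find
\begin{gather*}
R_0=a^2\Big(\frac1{32}+\frac{99}{640}\frac{ac}{2-a}\Big)\ge\frac{a^2}{32},\qquad R_2^+=0,\qquad R_2^-=\frac{c\,(13a-4)}{10(1+c)}\le\frac23a,\\
R_1^+=-\frac{19}{80}s^2+\frac{33}{80}a^2+\frac{61}{120}\frac{a^2}{2-a}\ge-\frac{19}{80}s^2+\frac23a^2\ge-\frac{19}{80}s^2+\frac16s^4 .
\end{gather*}
This is the desired bound for $y\ge0$. For $y\le y_1$ we have $R=G$, and \eqref{G4} gives
\[
R(y)\ge R(y_1)=\frac{a^2}{32}(1+3a).
\]
For $y=\mu y_1$ with $0\le\mu\le1$,
\[
R=(1-\mu)R_0+\mu R(y_1)-\mu(1-\mu)R_2^-y_1^2\ge\frac{a^2}{32}+\mu\Big(\frac3{32}-\frac23\cdot\frac9{64}\Big)a^3=\frac{a^2}{32}.\qedhere
\]
\end{proof}

We need two further consequences of convexity.

\begin{lem}
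The following inequalities hold:
\begin{gather}
2\int zs^4\le3\int Lzs^2,\label{aux1}\\
\int rzs^2H\le\int r\Big[\frac34z^2\,(cH+s^2\kappa)+zs^2\kappa\Big].\label{aux2}
\end{gather}
\end{lem}
\begin{proof}
For $p=r^2s^2z^2$ we have $p\ge0$, $\pa_ap\ge0$ and $\Lc p=6Lzs^2-4zs^4$. So \eqref{aux1} follows from \eqref{ident}.

By the Codazzi equations, the Newton tensor $T=HI-A$ is divergence free (see \cite{R}). Hence $\dv(TX)=3H-h(H^2-|A|^2)\le3H$. The function $N=rz^2$ satisfies $r\pa_rN=-r(3z^2+4z)$. Integrating $\dv(N\,TX)$, we obtain
\[
\int r(3z^2+4z)\,s^2(H-\kappa)\le3\int rz^2H .
\]
Rearranging and using $1-s^2=c^2\le c$, we get \eqref{aux2}.
\end{proof}

\subsection{Regularization of the normal field}
We would like to correct $\theta$ by a multiple of $X=x-h\nu$, but the energy of $h\nu$ is quadratic in the curvature. We replace $h\nu$ by a regularization of Moreau--Yosida type \cite{M}. Fix $\tau=\frac1{40}$, let $\pi$ be the metric projection of $\R^5$ onto the convex set $(1-\tau)\overline\Omega$, and define on $\Sigma$ the Lipschitz maps
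\[
Y=\frac{x-\pi(x)}\tau,\qquad Z=x-Y .
\]
On a flat face, away from its boundary, $Y=h\nu$ and $Z=X$. In general we measure the error by
\[
j=Y\cdot\nu-h,\qquad J=Y\cdot X,\qquad \eta=\frac{|Y|^2-h^2}2 .
\]

\begin{lem}\label{moreau}
Almost everywhere on $\Sigma$,
\begin{gather}
0\le hj\le\eta\le J,\qquad \eta\le\frac{r^2s^2}2,\qquad j\le\frac{ra}2,\qquad |Z|\le rs,\label{pt}\\
X\cdot\nabla|Y|^2=\frac{2J}\tau,\qquad |\nabla Z|^2\le4+38\dv Y .\label{der}
\end{gather}
\end{lem}
\begin{proof}
Since $\pi(x)\in(1-\tau)\overline\Omega$, we have $\pi(x)\cdot\nu\le(1-\tau)h$, that is, $j\ge0$. The projection satisfies $(x-\pi(x))\cdot(x'-\pi(x))\le0$ for every $x'\in(1-\tau)\overline\Omega$. For $x'=(1-\tau)x$ this gives
\begin{equation}\label{ball}
|Y|^2\le Y\cdot x=h^2+hj+J .
\end{equation}
As $|Y|^2\ge(h+j)^2$, we obtain $2hj\le2\eta\le hj+J$, and hence $hj\le\eta\le J$. By \eqref{ball}, $Y$ lies in the closed ball with center $x/2$ and radius $r/2$. Therefore $|Y|\le r$ and $Y\cdot\nu\le(h+r)/2$, and also $|Z|^2\le r^2-|Y|^2\le r^2-h^2$. This proves \eqref{pt}.

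The function $|x-\pi(x)|^2$ has gradient $2(x-\pi(x))$ in $\R^5$, which gives the first formula in \eqref{der}. The variational inequality for $\pi$ also implies that
\[
\tau|Y(x)-Y(x')|^2\le(Y(x)-Y(x'))\cdot(x-x')\qquad\text{for }x,x'\in\Sigma .
\]
Hence $\tau|\nabla Y|^2\le\dv Y$, and $|\nabla Z|^2=4-2\dv Y+|\nabla Y|^2\le4+(\tau^{-1}-2)\dv Y$.
\end{proof}

The error $J$ need not be small pointwise, but it is small on average.

\begin{lem}\label{error}
Let $\omega=\frac32z+\frac{11}5z^2$. Then
\[
\int\omega J\le\int\Big(\frac3{100}a^2+\frac{11}{100}zs^4+\frac1{12}rzs^2cH\Big).
\]
\end{lem}
\begin{proof}
Let $\sigma=1-|Y|^2/r^2$, so that $0\le\sigma\le s^2$. By \eqref{basic} and \eqref{der},
\[
X\cdot\nabla s^2\le2s^2,\qquad X\cdot\nabla\sigma\le2s^2-\frac{2J}{\tau r^2}.
\]
Thus $\dv(s^2\sigma X)\le8s^4-2s^2J/(\tau r^2)$, and integration gives
\begin{equation}\label{rough}
\int\frac{s^2J}{r^2}\le4\tau\int s^4\le16\tau\int a^2 .
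\end{equation}
Next, $X\cdot\nabla\eta=J/\tau-hr^2s^2\kappa$. Integrating $\dv(\omega\eta X)$, we find
\begin{equation}\label{fine}
\int\omega J=\tau\int\omega h\,(r^2s^2\kappa+\eta H)-\tau\int_{\{r<1\}}\eta\,(4\omega+X\cdot\nabla\omega).
\end{equation}
We have $r^2\omega=z(\frac32r^2+\frac{11}5L)\le\frac{11}5z$. Since $\kappa\le H$ and $\eta\le r^2s^2/2$, the first term on the right-hand side is at most $\frac{33}{400}\int rzs^2cH$, and $\frac{33}{400}<\frac1{12}$.

On $\{r<1\}$ we have $X\cdot\nabla z=-2s^2(1+z)$, so that $4\omega+X\cdot\nabla\omega\ge-3s^2-\frac{44}5zs^2$. On the same set $\eta\le J/r^2$ and $\eta\le s^2/2$. By \eqref{rough}, the second term in \eqref{fine}, with its sign, is at most
\[
48\tau^2\int a^2+\frac{22}5\tau\int zs^4=\frac3{100}\int a^2+\frac{11}{100}\int zs^4 .\qedhere
\]
\end{proof}

\subsection{The corrected test functions}

\begin{proof}[Proof of Theorem \ref{five}]
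Let $k=\frac1{12}$ and
\[
\phi=krz=k\Big(\frac1r-r\Big)_+,\qquad \Phi=\theta-\phi Z .
\]
Denote by $\bar\Phi$ the mean value of $\Phi$ on $\Sigma$. Since $\int\theta=0$, we have $P(B)|\bar\Phi|^2\le\int\phi^2|Z|^2$. Moreover $\phi|Z|\le k$. Therefore
\begin{equation}\label{mass}
0<P(B)-2\int\phi Z\cdot\theta\le\int|\Phi-\bar\Phi|^2\le2P(B).
\end{equation}
We test \eqref{var} with the components of $\Phi-\bar\Phi$, use \eqref{mass} and integrate by parts. This gives
\begin{equation}\label{test}
(4-\lambda_1(\Sigma))\int|\Phi-\bar\Phi|^2\ge4\int|\Phi-\bar\Phi|^2-\int|\nabla\Phi|^2\ge\D(\Omega)+I_1-I_2,
\end{equation}
where
\[
I_1=2\int\phi Z\cdot(-\Delta\theta-4\theta),\qquad I_2=\int|\nabla(\phi Z)|^2 .
\]

\emph{Step 1: estimate of $I_1$.}
From $\Delta x=-H\nu$ and $\theta\cdot\Delta\theta=-|\nabla\theta|^2$ we compute
\[
-\Delta\theta=\frac{4-s^2}{r^2}\,\theta+\Big(\frac{2c}{r^2}-\frac Hr\Big)(c\theta-\nu).
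\]
We have $Z\cdot x=r^2s^2-J-hj$ and $Z\cdot\nu=-j$. On $\{r<1\}$, setting $b=2-3s^2+4L$, we obtain
\[
Z\cdot(-\Delta\theta-4\theta)=\frac{b\,r^2s^2-bJ-(b-2)hj}{r^3}-\frac Hr\,Z\cdot(c\theta-\nu).
\]
By \eqref{pt}, $bJ+(b-2)hj\le(2+8L)J$ and
\[
Z\cdot(c\theta-\nu)=\frac cr(r^2s^2-J)+s^2j\le rs^2\,\frac{1+c}2 .
\]
We multiply by $2\phi=\frac16rz$ and note that $zr^{-2}(2+8L)=2z+10z^2$. Also, $\int bzs^2\ge\int(2zs^2-\frac13zs^4)$ by \eqref{aux1}. Hence
\begin{equation}\label{I1}
I_1\ge\int\Big(\frac13zs^2-\frac1{18}zs^4\Big)-\int\Big(\frac13z+\frac53z^2\Big)J-\frac1{12}\int rzs^2(1+c)H .
\end{equation}

\emph{Step 2: estimate of $I_2$.}
Let $\psi=k(r^{-1}-r)$, so that $\phi=\psi_+$. Then
\[
I_2=\int\Big(\phi^2|\nabla Z|^2+\nabla\psi\cdot\nabla(\phi|Z|^2)\Big)=\int\Big(\phi^2|\nabla Z|^2-\phi|Z|^2\Delta\psi\Big).
\]
Since $\nabla\psi=-k(r^{-3}+r^{-1})X$, \eqref{basic} gives $-\Delta\psi\le8kr^{-3}$ on $\{r<1\}$. By Lemma \ref{moreau},
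\[
I_2\le4\int\phi^2+38\int\phi^2\dv Y+8k^2\int zs^2 .
\]
Now $\nabla\phi^2=-2k^2(2z+z^2)X$, and $(2z+z^2)r^2\le2z$. The tangential divergence theorem, applied to $\phi^2X$ and to $\phi^2Y$, gives
\[
4\int\phi^2\le\int\phi^2hH+4k^2\int zs^2,\qquad
\int\phi^2\dv Y=\int\phi^2(h+j)H+2k^2\int(2z+z^2)J .
\]
Finally $\phi^2h\le k^2rz^2c$, and $\phi^2j\le\frac12k^2rza$ by \eqref{pt} and $r^2z\le1$. Altogether,
\begin{equation}\label{I2}
I_2\le\frac1{12}\int zs^2+\frac{19}{36}\int(2z+z^2)J+\int r\Big(\frac{13}{48}z^2c+\frac{19}{144}za\Big)H .
\end{equation}

\emph{Step 3: conclusion.}
The weights of $J$ in \eqref{I1} and \eqref{I2} add up to $\frac{25}{18}z+\frac{79}{36}z^2\le\omega$, and $J\ge0$. So Lemmas \ref{lower} and \ref{error} yield
\begin{multline}\label{total}
\D(\Omega)+I_1-I_2\ge\Big(\frac1{32}-\frac3{100}\Big)\int a^2+\Big(\frac13-\frac1{12}-\frac{19}{80}\Big)\int zs^2\\
+\Big(\frac16-\frac1{18}-\frac{11}{100}\Big)\int zs^4+\mathcal K-\mathcal K',
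\end{multline}
where
\[
\mathcal K'=\int r\Big(\frac{13}{48}z^2c+\frac16zs^2c+\frac1{12}zs^2+\frac{19}{144}za\Big)H .
\]
Using first $a\le s^2\le2a$ and then \eqref{aux2}, we find
\begin{align*}
\mathcal K'&\le\int r\Big(\frac{13}{48}z^2+\frac13az\Big)cH+\frac14\int rzs^2H\\
&\le\int r\Big[\Big(\frac{11}{24}z^2+\frac13az\Big)cH+\Big(\frac3{16}z^2+\frac14z\Big)s^2\kappa\Big]\le\mathcal K .
\end{align*}
The three numerical coefficients in \eqref{total} are $\frac1{800}$, $\frac1{80}$ and $\frac1{900}$. Since $a^2r^{-2}\le a^2+zs^2$, we conclude that
\[
\D(\Omega)+I_1-I_2\ge\frac1{800}\int\frac{a^2}{r^2}.
\]
The theorem now follows from \eqref{test} and \eqref{mass}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Both sides of \eqref{maineq} are invariant under dilations and translations. By Lemma \ref{lsc} and the continuity of $P$ and $\As$, it is enough to consider a normalized set $\Omega$, for which $R=1$ and $\lambda_1(\pa B_R)=m$. We have
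\[
m-\lambda_1(\Sigma)\ge C\int\frac{a^2}{r^2}.
\]
For $n=5$ this is Theorem \ref{five}, and for $n\ge6$ it follows from \eqref{radial} and Proposition \ref{iso}. Adding a multiple of this inequality to \eqref{radial} and applying Lemma \ref{stab}, we obtain
\[
m-\lambda_1(\Sigma)\ge C\Big(\D(\Omega)+(m^2+1)\int\frac{a^2}{r^2}\Big)\ge C\min\{\As(\Omega),1\}^{\frac{m+4}2}.
\]
As $m+4=n+3$, this is \eqref{maineq}. Inequality \eqref{hersch} and its equality case follow, since $\As$ vanishes only on balls. By Proposition \ref{sharp}, \eqref{maineq} fails with any smaller exponent. \qed

\end{document}
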